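# A short proof of the classification of Gorenstein graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Lasoń, Matsuda, Michałek and Vodička classified the simple graphs whose matroid base polytope is Gorenstein. We give a short proof of their theorem. We cut the graph into cycles, bonds and 3-connected pieces and transfer the Gorenstein point to each piece. One linear equation then identifies the piece. The argument treats all values of the Gorenstein index at once and also covers multigraphs.

## 1. The theorem and what is new

Graphs are finite and may have loops and parallel edges. Isolated vertices are ignored. We write $G|A$ for the subgraph with edge set $A$, and $G/A$ for the contraction of $A$.

Being equal or lying on a common cycle is an equivalence relation on edges. Its classes form the *blocks* of $G$, and $G$ *is a block* if there is exactly one class. Thus a single edge is a block. A graph with at least two edges is a block exactly when it is connected, loopless and has no cut vertex.

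We write $C_m$ for the cycle with $m$ edges, and $D_m$ for the *bond* consisting of $m$ parallel edges. A *3-connected* graph is understood to be simple and to have at least four vertices.

Let $P(G)\subset\mathbb R^{E(G)}$ be the base polytope of the graphic matroid, that is, the convex hull of the indicator vectors of the maximal forests. Let $R(G)$ be the semigroup algebra over $\mathbb C$ of the lattice points in the cone over $P(G)\times\{1\}$. This is the ring denoted $\mathbb C[B(M(G))]$ in [1].

An edge $e$ of a block $G$ is *light* if $G\setminus e$ is a block, and *heavy* if $G/e$ is a block. In [1] these are the edges of weight $1$ and of weight $\delta-1$, respectively.

The *2-sum* $G_1\oplus_pG_2$ of two disjoint blocks, each with at least three edges, is formed by identifying an edge of $G_1$ with an edge of $G_2$, ends with ends, and deleting the resulting edge $p$. In [1] it is called a collision.

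Let $\mathcal G_2$ be the class of graphs generated from $K_4$ by 2-sums. For $\delta\ge3$, let $\mathcal G_\delta$ be the class generated from $C_\delta$ by two operations:

* **Gluing.** Take $\delta-1$ disjoint members, choose a heavy edge in each, and identify the chosen edges to a single edge.
* **Subdivision.** Replace a light edge of a member by a path with $\delta-1$ edges.

**Theorem** ([1, Theorem 1.7]). *Let $G$ be a simple graph. Then $R(G)$ is Gorenstein if and only if there is an integer $\delta\ge2$ such that every block of $G$ with more than one edge belongs to $\mathcal G_\delta$.*

Single-edge blocks have a point as their polytope and impose no condition. The paper [1] also contains a separate, easier result on independence polytopes, which is not our subject.

**Previous work.** The proof in [1] checks the three operations separately and proves necessity by different arguments for $\delta=2$ and $\delta\ge3$. The case $\delta\ge3$ takes six claims. They include an analysis of ears, nested inductions, and a minimal-counterexample argument for an auxiliary class of graphs.

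Kölbl [2] unified the operations and extended the classification to multigraphs, using the theorem above as an input. Lasoń and Michałek [3] classified all Gorenstein matroids in a much longer paper. Their answer is phrased in terms of matroids built from set families.

**What is new.** The new part is the proof of necessity. We transfer the Gorenstein point directly to the pieces of Tutte's decomposition, without first proving that the pieces are Gorenstein. This makes the degree count used for $\delta=2$ in [1, Claim 5.4] available in every 3-connected piece and for every $\delta$. The resulting Proposition 5 replaces the ear analysis, the auxiliary class, and the separate treatment of $\delta=2$.

The other ingredients are known in substance, and we prove them in full. The facet description in Lemma 1 is standard [4]. Lemma 3 is the gluing argument of [1, 2], needed here only for 2-sums. Lemma 4 is the easy existence half of Tutte's decomposition [5, 6]. Decompositions into 2-sums have been applied to other questions about base polytopes, for example in [7, 8].

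Beyond elementary graph theory and convexity, we use two textbook results. Here $x(A)=\sum_{e\in A}x_e$, and $r(A)$ is the size of a largest forest in $A$.

* **Edmonds** [9]. For a graph $G$ with edge set $E$,
$$P(G)=\{x: x(E)=r(E),\ x(A)\le r(A)\text{ for all }A\subseteq E\}.$$
* **Danilov–Stanley** (see [10, Chapter 6]). Let $C\subset\mathbb R^n$ be a pointed rational polyhedral cone, and let $L=\mathbb Z^n\cap\operatorname{span}C$. For each facet $F$, let $\sigma_F$ be the linear form on $\operatorname{span}C$ that vanishes on $F$, is nonnegative on $C$, and maps $L$ onto $\mathbb Z$. Then $\mathbb C[C\cap L]$ is Gorenstein if and only if some $z\in L$ satisfies $\sigma_F(z)=1$ for all $F$.

## 2. The Gorenstein condition

Given an integer $\delta$ and weights $w:E(G)\to\mathbb Z$, define the *slack* of an edge set by
$$s_G(A)=\delta\, r(A)-w(A).$$
Let $G$ be a block with edge set $E$. Call $A\subseteq E$ *good* if $G|A$ and $G/A$ are both blocks; in particular $\emptyset\ne A\ne E$. Call $w$ a *$\delta$-weighting* if
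$$s_G(E)=0\qquad\text{and}\qquad s_G(A)=1\ \text{ for every good }A.$$
A single edge has a $\delta$-weighting for every $\delta$.

**Lemma 1.** *The ring $R(G)$ is Gorenstein if and only if, for some integer $\delta$, every block of $G$ has a $\delta$-weighting.*

*Proof.* The polytope of a graph is the product of the polytopes of its blocks. Two edges $e\ne f$ of a block $B$ lie on a cycle $Z$. If a spanning tree $T$ of $B$ contains $Z-e$, then $T+e-f$ is also a spanning tree. Hence $\dim P(B)=|E(B)|-1$. So the polytope of any graph has dimension equal to the number of edges minus the number of blocks.

By Edmonds' theorem, each facet of $P(B)$ is given by an equation $x(A)=r(A)$. The face given by this equation is $P(B|A)\times P(B/A)$. By the dimension formula, it is a facet exactly when $A$ is good.

If $P(G)$ is a point, both conditions of the lemma hold. Otherwise, the cone over $P(G)$ spans the space of pairs $(x,t)$ with $x(E(B))=t\,r(E(B))$ for every block $B$. Its facets are given by the forms $t\,r(A)-x(A)$, with $A$ good in some block $B$. Such a form maps $L$ onto $\mathbb Z$, since it takes the value $1$ at $(\mathbf 1_f-\mathbf 1_e,0)$ for $e\in A$ and $f\in E(B)\setminus A$. Now apply the Danilov–Stanley criterion with $z=(w,\delta)$. ∎

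For any weights with $s_G(E)=0$ on a block with at least two edges, we have
$$s_G(E-e)=w(e),\qquad s_G(\{e\})=\delta-w(e).\tag{1}$$
The set $E-e$ is good when $e$ is light, and $\{e\}$ is good when $e$ is heavy. So **in a $\delta$-weighting, light edges have weight $1$ and heavy edges have weight $\delta-1$.**

There are three basic examples.

* In $C_\delta$ the good sets are the single edges. The constant $\delta-1$ is a $\delta$-weighting.
* In $D_\delta$ the good sets are the complements of single edges. The constant $1$ is a $\delta$-weighting.
* In $K_4$ the good sets are the single edges, the triangles, and the complements of single edges. The constant $1$ is a $2$-weighting.

## 3. Replacing edges by networks

A *network* is a graph obtained from a block with at least two edges by deleting one edge. The ends of the deleted edge are its *terminals*. A network is connected, and each of its edges lies on a path between the terminals. A single non-loop edge is a network.

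An *expansion* of a graph $H$ is obtained by replacing each edge $p$ by a network $N_p$. The terminals are attached at the ends of $p$, both at the same vertex if $p$ is a loop. The other vertices of $N_p$ are new, and we denote their number by $i_p$. For $X\subseteq E(H)$, put $\widehat X=\bigcup_{p\in X}E(N_p)$.

**Lemma 2.** *Let $G$ be an expansion of $H$, and let $X\subseteq E(H)$.*

(a) *$G|\widehat X$ is an expansion of $H|X$, and $G/\widehat X$ is an expansion of $H/X$.*

(b) *If $G$ is a block, so is $H$. The converse holds if $H$ has at least two edges.*

(c) *Given weights $w$ on $G$, define the* induced weights *on $H$ by*
$$w_H(p)=w(E(N_p))-\delta\, i_p .$$
*Then $s_H(X)=s_G(\widehat X)$.*

*Proof.* Networks are connected. This gives (a). It also gives $r(\widehat X)=r(X)+\sum_{p\in X}i_p$, and hence (c).

For (b), consider a cycle of $G$ that is not contained in one network. It crosses each network it uses along a path between the terminals, so it yields a cycle of $H$. Conversely, take a cycle of $H$ with at least two edges. Replacing each of its edges $p$ by any path between the terminals of $N_p$ yields a cycle of $G$.

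Therefore, for $p\ne q$, an edge of $N_p$ and an edge of $N_q$ lie on a common cycle exactly when $p$ and $q$ do. Part (b) follows, using transitivity for two edges of the same network. ∎

The 2-sum $G_1\oplus_pG_2$ is the expansion of $G_1$ in which $N_p=G_2\setminus p$ and the other edges are unchanged. In particular, it is a block. Symmetrically, it is an expansion of $G_2$.

## 4. Sufficiency

**Lemma 3.** *Let $w_1,w_2$ be $\delta$-weightings of $G_1,G_2$ with $w_1(p)+w_2(p)=\delta$. Keeping the weights of all edges other than $p$ gives a $\delta$-weighting $w$ of $G=G_1\oplus_pG_2$.*

*Proof.* Put $A_i=E(G_i)-p$. Since $w_2(E(G_2))=\delta(|V(G_2)|-1)$, the weight that $w$ induces on $p$ in $G_1$ is
$$w(A_2)-\delta(|V(G_2)|-2)=\delta-w_2(p)=w_1(p).$$
So $w$ induces $w_1$, and likewise $w_2$. By Lemma 2(c), $s_G(E(G))=0$.

Let $Y$ be good in $G$. If $Y$ meets both $A_1$ and $A_2$, then the block $G|Y$ has a cycle meeting both, and this cycle passes through both ends of $p$. In the block $G/Y$, the sets $A_1\setminus Y$ and $A_2\setminus Y$ then share at most one vertex, so one of them is empty.

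Thus in every case $Y$ contains or avoids one of the sets $A_i$, say $A_2$. This means that $Y=\widehat X$ for some $X\subseteq E(G_1)$. By Lemma 2, $X$ is good and $s_G(Y)=s_{G_1}(X)=1$. ∎

It follows by induction that every member of $\mathcal G_\delta$ has a $\delta$-weighting. For $\delta=2$, use the constant weight $1$ throughout. For $\delta\ge3$, a subdivision is a 2-sum with $C_\delta$ along a light edge. A gluing is obtained from $D_\delta$ by $\delta-1$ successive 2-sums, each pairing a different edge of $D_\delta$ with one of the chosen heavy edges. In each of these sums the paired weights are $1$ and $\delta-1$.

By Lemma 1, this proves the "if" part of the Theorem.

## 5. Necessity

A *decomposition* of a block $G$ is a tree whose nodes are graphs called *pieces*, with the following properties.

* Each piece has at least three edges and is a cycle, a bond, or 3-connected.
* For each pair of adjacent pieces, an edge of one is identified with an edge of the other, and no edge is used twice. These edges are *virtual*. All other edges of the pieces are *real*.
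* Performing the 2-sums along all the virtual edges gives $G$.

The decomposition is *reduced* if no two cycles are adjacent and no two bonds are adjacent.

**Lemma 4.** *Every block $G$ with at least three edges has a reduced decomposition.*

*Proof.* If $G$ is 3-connected, or has three edges and so is $C_3$ or $D_3$, then one piece suffices.

Otherwise $E(G)$ splits into sets $A_1,A_2$, each with at least two edges, that share only two vertices $u,v$. If $G$ is not simple, take for $A_1$ a pair of parallel edges. If $G$ is simple, it has a separating pair $\{u,v\}$; take the edges meeting one component of $G-\{u,v\}$.

Every edge lies on a cycle meeting both sets, and such a cycle consists of a $u$–$v$ path in each set. So adding a new edge $p=uv$ to $G|A_i$ gives a block $G_i$. Both blocks have fewer edges than $G$, and $G=G_1\oplus_pG_2$. By induction both have decompositions, which we join along $p$.

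Finally, a 2-sum of two cycles is a cycle, and a 2-sum of two bonds is a bond. So a decomposition with the fewest pieces is reduced. ∎

The graph $G$ is an expansion of each piece $H$. Real edges of $H$ are unchanged. A virtual edge $p$ is replaced by $G_p\setminus p$, where $G_p$ is the sum of the branch of the tree beyond $p$.

We use two observations. The first is immediate from the definitions, and the second follows from Lemma 2(a),(b).

* **(O1)** Every edge of a bond or 3-connected piece is light in that piece. Every edge of a cycle or 3-connected piece is heavy in that piece.
* **(O2)** A real edge that is light in its piece is light in $G$. The same holds for heavy edges.

**Proposition 5.** *Suppose that the block $G$ has a $\delta$-weighting $w$. In any reduced decomposition of $G$, either $\delta=2$ and every piece is $K_4$, or $\delta\ge3$ and every piece is $C_\delta$ or $D_\delta$.*

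*Proof.* Give each piece $H$ its induced weights $w_H$. These agree with $w$ on real edges. By Lemma 2(c), $s_H(E(H))=0$, that is,
$$w_H(E(H))=\delta\,(|V(H)|-1).\tag{2}$$

*3-connected pieces.* Let $H$ be 3-connected with $n\ge4$ vertices. Fix a vertex $v$. Let $d(v)$ be the total $w_H$-weight of the edges at $v$, and let $X$ be the set of the other edges of $H$.

Then $H|X=H-v$ is a block, $H/X$ is a bond, and both have at least three edges. By Lemma 2, $\widehat X$ is good in $G$, so
$$1=s_H(X)=\delta(n-2)-\bigl(\delta(n-1)-d(v)\bigr)=d(v)-\delta .$$
Summing over $v$ and using (2) gives $n(\delta+1)=2\delta(n-1)$, or equivalently
$$(n-2)(\delta-1)=2 .$$
Since $n\ge4$, we get $n=4$ and $\delta=2$. Thus $H=K_4$.

*Cycles and bonds.* Suppose that a virtual edge $p$ is shared by $H$ and $H'$, and is light in $H$ and heavy in $H'$. Let $A$ be the set of real edges on $H$'s side of the tree edge $HH'$.

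Viewing $G$ as an expansion of $H$, we have $A=\widehat{E(H)-p}$, so $G|A$ is an expansion of $H\setminus p$. Viewing $G$ as an expansion of $H'$, we have $A=\widehat{\{p\}}$, so $G/A$ is an expansion of $H'/p$. Hence $A$ is good by Lemma 2(b). By Lemma 2(c) and (1),
$$w_H(p)=s_G(A)=1,\qquad w_{H'}(p)=\delta-s_G(A)=\delta-1 .$$

Because the decomposition is reduced, (O1) shows that this applies whenever $H$ is a bond, and whenever $H'$ is a cycle. So virtual edges have weight $1$ in bonds and weight $\delta-1$ in cycles. The same is true of real edges, which by (O2) are respectively light and heavy in $G$.

For a piece $D_m$, equation (2) now reads $m=\delta$. For a piece $C_m$, it reads $m(\delta-1)=\delta(m-1)$. In both cases $\delta=m\ge3$.

So a 3-connected piece must be $K_4$ and forces $\delta=2$, while any other piece must be $C_\delta$ or $D_\delta$ and forces $\delta\ge3$. ∎

**Proof of the "only if" part of the Theorem.** By Lemma 1, it suffices to show that a simple block $G$ with more than one edge and a $\delta$-weighting has $\delta\ge2$ and lies in $\mathcal G_\delta$. Such a block has at least three edges, so Lemma 4 and Proposition 5 apply. If $\delta=2$, then $G$ is an iterated 2-sum of copies of $K_4$, as required.

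Let $\delta\ge3$. We show, by induction on the number of pieces, that every simple graph $G$ with a reduced decomposition into copies of $C_\delta$ and $D_\delta$ lies in $\mathcal G_\delta$. Cycles and bonds alternate along the tree. Note that a heavy edge of a block with at least three edges has no parallel edge, since contracting it would create a loop.

If there is only one piece, then $G=C_\delta$. Otherwise there are two cases.

*Case 1: some bond has a real edge.* As $G$ is simple, the other $\delta-1$ edges of this bond are virtual. For each such edge $p$, consider the sum $G_p$ of the branch beyond $p$. In that branch $p$ is a real edge of a cycle, so it is heavy in $G_p$ by (O2). Since $G_p\setminus p$ is a subgraph of $G$, it follows that $G_p$ is simple. By induction $G_p\in\mathcal G_\delta$, and $G$ is the gluing of these $\delta-1$ graphs.

*Case 2: all real edges lie in cycles.* A leaf of the tree has real edges, so it is a cycle. Let $p$ be its virtual edge, and let $G'$ be the sum of the remaining pieces. By (O2), $p$ is light in $G'$ and all other edges of $G'$ are heavy. Hence $G'$ is simple, and $G'\in\mathcal G_\delta$ by induction. The graph $G$ is obtained from $G'$ by subdividing $p$. ∎

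## 6. Multigraphs

Simplicity of $G$ was used only in the final step, to translate Proposition 5 into the operations of [1]. So we also obtain the classification for multigraphs, first found in a different form by Kölbl [2].

**Corollary.** *Let $G$ be any graph, and choose a reduced decomposition of each block with at least three edges. Then $R(G)$ is Gorenstein if and only if one of the following holds:*

1. *every piece is $K_4$;*
2. *no block is $C_2$, and there is a $\delta\ge3$ such that every piece is $C_\delta$ or $D_\delta$.*

*Proof.* The only block with two edges is $C_2$. Its edges are both light and heavy, so it has a $\delta$-weighting exactly when $\delta=2$. Necessity now follows from Lemma 1 and Proposition 5. For sufficiency, give the pieces the constant weightings of Section 2, apply Lemma 3 along each edge of each tree, and use Lemma 1. ∎

The algorithm of Hopcroft and Tarjan [6] computes a reduced decomposition in linear time. The Corollary therefore gives a linear-time test for whether $R(G)$ is Gorenstein.
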